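\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\title{Self-organization without the adiabatic approximation:\\
a global slaving principle with a sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The synergetic scheme of an order parameter, a conjugate field and a control
parameter is usually solved by assuming that the order parameter is much slower
than the other two. We prove that it need only be no faster. Under this
condition every solution tends to a stationary state of the synergetic
potential, however strong the drive. The conjugate field and the control
parameter may be distributed over a nonuniform medium and may diffuse. The
ratio of relaxation times, equal to one, cannot be improved. For a
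one-component flux the result gives global convergence of the one-dimensional
pilot-wave equation with dimensionless mass at least one. For a two-component
flux no ratio of times suffices: we construct media in which almost no solution
converges. The convergence results follow from one field theory with
arbitrarily many slaved modes, which has an explicit convex Lyapunov function
on a Lorentz cone.
\end{abstract}

\section{Introduction}

Much of the theory of nonequilibrium transitions rests on the slaving principle
\cite{Haken}. Fast variables are expressed through a slow order parameter, and
the order parameter then descends a potential. Olemskoi \cite{Ol} used this
principle as the basis of an axiomatic description of self-organization. He
postulated Lorenz equations for a density and for a flux, eliminated two of the
three variables adiabatically, obtained a synergetic potential and an equation
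of state, and related both schemes to one Lagrangian. These conclusions assume
a large separation of time scales, and the equations contain no spatial
coupling. Singular perturbation theory \cite{Fen} justifies such an
elimination, but for a ratio of times that must be small depending on the drive
and on the region of phase space.

More is known about the three-mode Lorenz system \cite{Lor}
\begin{equation}
\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=rx_1-x_2-x_1x_3,\qquad
\dot x_3=-bx_3+x_1x_2 .
\label{lorenz}
\end{equation}
A classical result states that all its solutions converge, for every $r$, if
$b\ge2\sigma$ (see \cite{BLR}). Further regions were obtained by dimension
estimates \cite{LKKK} and by computer-assisted Lyapunov functions
\cite{Parker}. Related work treats the complex Lorenz system \cite{LR} and a
version with many variables of the type $x_3$ \cite{PV}. In the opposite
direction, stable oscillations exist at large $r$ when $3\sigma>2b+1$
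\cite{Sparrow,ORWL}.

The classical proof uses the variable $x_3-x_1^2/2\sigma$ to reduce
(\ref{lorenz}) to a damped oscillator with a relaxing stiffness. This reduction
is lost when different parts of a medium are coupled to the order parameter
with different strengths. The medium then responds at a whole spectrum of
frequencies, all of which grow with the drive. We know of no earlier criterion
for global convergence at every drive in this situation. We give one that does
not depend on the number of modes or on their couplings, and that is optimal
among such criteria.

Section 2 states the result for a density coupled to a nonuniform medium and
shows that its constant is sharp. Section 3 treats a flux, for which the
principle holds with one component and fails with two. Section 4 proves the
general theorem that contains both schemes, and extends it to a diffusing order
parameter.

\section{Density as order parameter in a nonuniform medium}

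Let the medium fill a bounded smooth domain $\Omega$. The order parameter
$\eta(t)$ is the amplitude of one density mode, which couples to the medium
through a real bounded profile $k({\bf r})$. The conjugate field
$s({\bf r},t)$ and the control parameter $\epsilon({\bf r},t)$ obey
\begin{align}
\tau\dot\eta&=-\eta+\frac1{E_0}\int_\Omega k\epsilon_0 s\dd{\bf r},
\qquad E_0=\int_\Omega\epsilon_0\dd{\bf r},\nonumber\\
\tau_s\dot s&=(\lambda_s^2\nabla^2-1)s+k\eta\epsilon,\label{medium}\\
\tau_\epsilon\dot\epsilon&=(\lambda_\epsilon^2\nabla^2-1)(\epsilon-\epsilon_0)
-k\eta s.\nonumber
\end{align}
The drive $\epsilon_0({\bf r})\ge0$ is smooth and $E_0>0$. The times
$\tau_s({\bf r})$ and $\tau_\epsilon({\bf r})$ are measurable and lie between
positive constants. The lengths $\lambda_s,\lambda_\epsilon\ge0$ are constant.
A field with a nonzero length satisfies the Neumann condition, and so does
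$\epsilon_0$ if $\lambda_\epsilon>0$. The weight $\epsilon_0$ in the first
equation corresponds to the term $\epsilon_0\eta s$ in the Lagrangian of
\cite{Ol}. For $k=1$ and uniform coefficients and fields, (\ref{medium}) is the
density scheme of that paper.

The strength of the drive is measured by
\[
\Lambda=\frac1{E_0}\int_\Omega k\epsilon_0\,
(1-\lambda_s^2\nabla^2)^{-1}(k\epsilon_0)\dd{\bf r},
\]
which equals $\epsilon_0$ in the uniform case.

\begin{theorem}\label{T1}
Suppose that
\begin{equation}
\tau\ge\tau_s({\bf r})\quad\text{and}\quad\tau\ge\tau_\epsilon({\bf r})
\quad\text{throughout }\Omega.
\label{cond}
\end{equation}
Then every solution of (\ref{medium}) converges in
$\mathbb R\times L^2\times L^2$ to a stationary state. For $\Lambda\le1$ the
only such state is the disordered one, $\eta=s=0$, $\epsilon=\epsilon_0$. For
$\Lambda>1$ there are exactly two more, with $\eta=\pm\eta_e$, and convergence
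to either is exponential. If $\Lambda>1$ and initially
\begin{equation}
\tau E_0\,\eta^2>\int_\Omega\left[\tau_ss^2+
\tau_\epsilon(\epsilon-\epsilon_0)^2\right]\dd{\bf r},
\label{seed}
\end{equation}
then $\eta$ keeps its sign and the limit is the ordered state of that sign.
\end{theorem}

The proof is given in Section 4. Condition (\ref{seed}) holds when any nonzero
seed $\eta$ is added to the disordered state.

For $\lambda_s=\lambda_\epsilon=0$ the limit is explicit:
$\epsilon=\epsilon_0/(1+k^2\eta^2)$ and $s=k\eta\epsilon$, where $\eta$ is a
critical point of
\[
W(\eta)=\frac{\eta^2}2-\frac1{2E_0}\int_\Omega
\epsilon_0^2\ln(1+k^2\eta^2)\dd{\bf r}.
\]
Thus the equation of state $s^2=\epsilon(\epsilon_0-\epsilon)$, derived
adiabatically in \cite{Ol}, holds at each point of the medium in the long-time
limit of the exact dynamics.

Condition (\ref{cond}) cannot be weakened by any constant factor. In the
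uniform case, measure time in units of $\tau_s$ and put
\[
\sigma=\tau_s/\tau,\quad b=\tau_s/\tau_\epsilon,\quad r=\epsilon_0,\quad
(x_1,x_2,x_3)=(\sqrt b\,\eta,\sqrt b\,s,\epsilon_0-\epsilon).
\]
This gives (\ref{lorenz}). Ovsyannikov, Rademacher, Welter and Lu
\cite[Section 2.2]{ORWL}, completing arguments in \cite{Robbins,Sparrow},
proved that if $(\sigma+1)/(b+2)>2/3$, then (\ref{lorenz}) has an
asymptotically stable periodic orbit for all sufficiently large $r$. For $b=1$
their hypothesis is $\sigma>1$. Hence, \emph{for constant
$\tau_s=\tau_\epsilon$, all solutions of (\ref{medium}) converge for all
profiles and drives if and only if $\tau\ge\tau_s$.} We do not claim that
(\ref{cond}) is necessary for each individual medium.

\section{Flux as order parameter with one and two components}

Let the order parameter be a flux ${\bf q}\in\mathbb R^n$. In the flux scheme
of \cite{Ol}, take the force $f$ and the temperature gradient $g$ along a local
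axis ${\bf k}$. Let ${\bf k}$ be distributed over the medium according to a
compactly supported probability measure $\nu$. With the relaxation times of $f$
and $g$ equal to one and a drive $g_0>0$, the equations are
\begin{equation}
\tau\dot{\bf q}=-{\bf q}+\int{\bf k}f\dd\nu,\qquad
\dot f=-f+({\bf k}\cdot{\bf q})g,\qquad
\dot g=g_0-g-({\bf k}\cdot{\bf q})f.
\label{flux}
\end{equation}
All solutions are bounded, because $(f^2+g^2)^{\textstyle\cdot}\le
g_0^2-f^2-g^2$. In a stationary state $g=g_0/(1+u^2)$ and $f=ug$, where
$u={\bf k}\cdot{\bf q}$, and ${\bf q}$ is a critical point of
\begin{equation}
W({\bf q})=\frac{|{\bf q}|^2}2-\frac{g_0}2\int
\ln\left[1+({\bf k}\cdot{\bf q})^2\right]\dd\nu.
\label{Wq}
\end{equation}

\begin{theorem}\label{T2}
Let $n=1$. All solutions of (\ref{flux}) converge to stationary states, for all
$\nu$ and $g_0$, if and only if $\tau\ge1$.
\end{theorem}

Sufficiency is proved in Section 4. Necessity follows from the periodic orbit
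cited above, with $\nu$ concentrated at $k=1$.

This theorem has a consequence for an equation with memory. Put $q=\dot x$. For
any continuous past history of $x$, the function
\[
g+if=g_0\int_{-\infty}^te^{-(t-t')}e^{ik[x(t)-x(t')]}\dd t'
\]
solves the last two equations in (\ref{flux}). The first becomes
\begin{equation}
\tau\ddot x+\dot x=-g_0\int_{-\infty}^t
h'\big(x(t)-x(t')\big)e^{-(t-t')}\dd t',\qquad h(x)=\int\cos kx\dd\nu.
\label{walker}
\end{equation}
For the arcsine law on $[-1,1]$ one has $h=J_0$. Then (\ref{walker}) is the
stroboscopic pilot-wave equation of a walking droplet \cite{ORB} on a line,
with dimensionless mass $\tau$. Its unsteady regimes and its relation to the
Lorenz system are studied in \cite{Valani}. By Theorem \ref{T2}, for $\tau\ge1$
the velocity converges for every history and every $g_0$. Its limit is zero or,
when $g_0>2$, one of the known walking velocities
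$\pm[(2g_0-1-\sqrt{1+4g_0})/2]^{1/2}$.

With two components, no slowness of the flux gives a principle valid for all
media.

\begin{theorem}\label{T3}
Let $n=2$ and let $\tau>0$ be arbitrary. Choose an even $N$ with
$\cot^2(\pi/2N)>N\tau$, and let $\nu$ be uniform on the vectors
${\bf k}_j=(\cos(\pi j/N),\sin(\pi j/N))$, $j=1,\dots,N$. For all sufficiently
large $g_0$, every stationary state of (\ref{flux}) is linearly unstable, and
Lebesgue-almost every solution fails to converge.
\end{theorem}

\begin{proof}
Such an $N$ exists because $\cot^2(\pi/2N)\sim4N^2/\pi^2$. Write
${\bf q}=R(\cos\theta,\sin\theta)$, $\psi_j=\theta-\pi j/N$ and
$\sinh\alpha=1/R$. Since
$1+R^2\cos^2\psi=\frac12R^2(\cosh2\alpha+\cos2\psi)$ and $N$ is even,
\begin{equation}
\prod_{j=1}^N(1+R^2\cos^2\psi_j)=2(R/2)^{2N}(\cosh2N\alpha-\cos2N\theta).
\label{prod}
\end{equation}
So the nonzero critical points of (\ref{Wq}) lie on the rays $\sin2N\theta=0$.
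For $g_0>2$ each ray carries exactly one, determined by
\begin{equation}
1=\frac{g_0}N\sum_j\frac{\cos^2\psi_j}{1+R^2\cos^2\psi_j}.
\label{radial}
\end{equation}

A perturbation proportional to $e^{\lambda t}$, $\mathrm{Re}\,\lambda>-1$,
gives $\delta f_j=g_0\chi(\lambda,u_j)\,{\bf k}_j\cdot\delta{\bf q}$, where
$u_j=R\cos\psi_j$ and
\[
\chi(\lambda,u)=\frac{1+\lambda-u^2}{(1+u^2)[(1+\lambda)^2+u^2]}.
\]
Each of the rays is a mirror axis of the set $\{\pm{\bf k}_j\}$, and $\chi$ is
even in $u$. Perturbations $\delta{\bf q}$ normal to the ray therefore
decouple, and every zero of
\[
\Delta(\lambda)=\tau\lambda+1-\frac{g_0}N\sum_j\sin^2\psi_j\,\chi(\lambda,u_j)
\]
in this half-plane is an eigenvalue.

At ${\bf q}=0$ we have $\Delta(0)=1-g_0/2<0$. On a ray with $\cos2N\theta=1$ we
have $\Delta(0)=R^{-2}\partial_\theta^2W<0$, by (\ref{prod}). In both cases
$\Delta$ has a positive zero, since $\Delta(+\infty)=+\infty$.

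On a ray with $\cos2N\theta=-1$, the smallest value of $|\cos\psi_j|$ is
$c=\sin(\pi/2N)$, and it is attained by exactly two indices. As $g_0\to\infty$,
(\ref{radial}) gives $R\to\infty$ and $R^2/g_0\to1$. Put $\lambda=icR+\zeta-1$.
For these two indices $R\chi\to i/(2c\zeta)$, and for the others
$\chi=O(R^{-2})$. Hence
\[
\frac{\Delta}{R}\longrightarrow i\tau c-\frac{i(1-c^2)}{Nc\,\zeta}
\]
locally uniformly in $\mathrm{Re}\,\zeta>0$. The limit has a simple zero at
$\zeta=\cot^2(\pi/2N)/(N\tau)>1$. By Hurwitz's theorem, $\Delta$ has a zero
with $\mathrm{Re}\,\lambda>0$ for large $g_0$.

Thus each of the finitely many stationary states is linearly unstable. By the
centre-stable manifold theorem \cite{Shub}, the points whose forward orbits
remain near such a state lie in a $C^1$ manifold of positive codimension. Every
convergent orbit starts in a preimage of one of these manifolds under an
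integer time of the flow. These preimages form a null set.
\end{proof}

\section{Field theory of slaved modes}

Collect all slaved fields into one vector $u$ of a real Hilbert space $H$, and
denote the order parameter by $X$. We postulate
\begin{equation}
\dot X=-\sigma X+\la Au_0,u\ra,\qquad \dot u=-\Gamma(u-u_0)+XAu.
\label{gen}
\end{equation}
Here $\sigma>0$, the relaxation operator $\Gamma$ is self-adjoint and possibly
unbounded, $A$ is bounded and skew-adjoint, and the drive $u_0$ lies in the
domain of $\Gamma$. The slowness condition is
\begin{equation}
\Gamma\ge\sigma.
\label{slow}
\end{equation}

Both schemes have this form, with $\sigma=1/\tau$. For (\ref{medium}) take
$X=\eta$, $u=(s,\epsilon)$, $u_0=(0,\epsilon_0)$ and
\begin{gather*}
|u|^2=\frac1{\tau E_0}\int_\Omega(\tau_ss^2+\tau_\epsilon\epsilon^2)\dd{\bf r},
\qquad Au=\left(\frac{k\epsilon}{\tau_s},-\frac{ks}{\tau_\epsilon}\right),\\
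\Gamma u=\left(\frac{(1-\lambda_s^2\nabla^2)s}{\tau_s},
\frac{(1-\lambda_\epsilon^2\nabla^2)\epsilon}{\tau_\epsilon}\right).
\end{gather*}
Integration by parts shows that (\ref{cond}) implies (\ref{slow}). For
(\ref{flux}) with $n=1$ take $X=q$, $u=(f,g)$, $u_0=(0,g_0)$,
$|u|^2=(\tau g_0)^{-1}\int(f^2+g^2)\dd\nu$, $Au=(kg,-kf)$ and $\Gamma=1$.

Put $y=u-u_0$, $p=Au_0$ and $v=(X,y)$, with $|v|^2=X^2+|y|^2$. Since
$\la p,u_0\ra=0$,
\begin{equation}
\dot X=-\sigma X+\la p,y\ra,\qquad \dot y=-\Gamma y+X(Ay+p).
\label{xy}
\end{equation}
So the nonlinear term conserves $|y|$, and the same vector $p$ couples the two
equations. We write $\la\cdot,\cdot\ra_\Gamma$ and $|\cdot|_\Gamma$ for the
form and the norm defined by $\Gamma$. We use the same notation for the
nonnegative operator $\Theta=\Gamma-\sigma$.

The operator $-\Gamma$ generates an analytic semigroup, so (\ref{xy}) has a
unique local solution for all data in $\mathbb R\times H$, and it is classical
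for $t>0$ \cite{Henry}. The estimate
\[
(|u|^2)^{\textstyle\cdot}=-2\la u,u-u_0\ra_\Gamma\le-\sigma|u|^2+|u_0|_\Gamma^2
\]
bounds $u$, and then $X$ and $\dot X$. Solutions are therefore global.

A stationary state has $X=\xi$ and $y=\xi d_\xi$, where
$d_\xi=(\Gamma-\xi A)^{-1}p$, and it satisfies $\xi[K(\xi)-\sigma]=0$, where
\[
K(\xi)=\la p,d_\xi\ra=|d_\xi|_\Gamma^2 .
\]
The operator $B=\Gamma^{-1/2}A\Gamma^{-1/2}$ is bounded and skew-adjoint, and
$\Gamma^{-1/2}p=B\Gamma^{1/2}u_0$. Let $\rho$ be the spectral measure of
$(B^*B)^{1/2}$ in the vector $\Gamma^{1/2}u_0$. Then
\[
K(\xi)=\int\frac{\omega^2\dd\rho(\omega)}{1+\omega^2\xi^2}.
\]
The stationary values of $X$ are thus the critical points of the synergetic
potential $W(\xi)=\frac12\xi^2-\frac1{2\sigma}\int\ln(1+\omega^2\xi^2)\dd\rho$.
If $p\ne0$, then $K$ is even and decreases strictly to zero with $|\xi|$. Put
$\Lambda=K(0)/\sigma$, which agrees with the definition in Section 2. For
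$\Lambda\le1$ the only stationary state is $v=0$. For $\Lambda>1$ there are
exactly two more, $v_+$ and $v_-$, with opposite values of $X$.

\begin{theorem}\label{T4}
Under (\ref{slow}), every solution of (\ref{xy}) converges in norm to a
stationary state. Convergence to $v_\pm$ is exponential. If $\Lambda>1$ and
$\pm X(0)>|y(0)|$, then $X$ keeps its sign and $v\to v_\pm$.
\end{theorem}

This contains Theorem \ref{T1} and the remaining half of Theorem \ref{T2}. The
proof has five steps.

\paragraph{1. The exact potential.}
Let $\Lambda\ge1$ and fix a root $\xi$ of $K(\xi)=\sigma$. Put $d=d_\xi$,
$y_*=\xi d$, $v_*=(\xi,y_*)$ and
\[
z=y-Xd.
\]
Then $\Gamma d=\xi Ad+p$ and $\la p,d\ra=|d|_\Gamma^2=\sigma$. Equations
(\ref{xy}) give $\dot y=-\Gamma z+XA(y-y_*)$. Also $y-y_*-z=(X-\xi)d$, so
\begin{equation}
(|y-y_*|^2)^{\textstyle\cdot}=-2\la y-y_*,z\ra_\Gamma
=-|y-y_*|_\Gamma^2-|z|_\Gamma^2+\sigma(X-\xi)^2.
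\label{id1}
\end{equation}
The indefinite form $C=X^2-|y|^2$ satisfies
\begin{equation}
\dot C=-2\sigma C+2|y|_\Theta^2.
\label{id2}
\end{equation}
Hence $e^{2\sigma t}C$ is nondecreasing, and the cone $C>0$ is forward
invariant. For three modes, $C$ is the known time-dependent integral at
$\sigma=b=1$, whose level surfaces were used to locate the attractor in
\cite{GN}. Energies shifted to a stationary state are likewise standard in
bounds on transport \cite{SD}. The new step is to combine the two through
$\sqrt C$.

First let
$M=|y-y_*|^2+\frac12C-|y_*|^2=\frac12|v|^2-2\la y,y_*\ra$. From (\ref{id1}),
(\ref{id2}) and $|y_*|_\Gamma^2=\sigma\xi^2$ we obtain
\begin{equation}
\dot M=-|z|_\Gamma^2-2\sigma\big(X\xi-\la y,y_*\ra\big)+2\la y,y_*\ra_\Theta .
\label{M}
\end{equation}
At $v_*$, (\ref{id2}) gives $\sigma C(v_*)=|y_*|_\Theta^2\ge0$. Put
$m_*=\sqrt{C(v_*)}$. In the half-cone $C>0$, $X\xi>0$, put $m=\sqrt C$ and
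define
\begin{equation}
L=|y-y_*|^2+\tfrac12(m-m_*)^2.
\label{L}
\end{equation}
Expansion of the squares gives
\begin{equation}
L=M-m_*m+\tfrac12|v_*|^2=\tfrac12|v-v_*|^2+\beta,\qquad
\beta=X\xi-\la y,y_*\ra-mm_*.
\label{L2}
\end{equation}
The vectors $(y,m)$ and $(y_*,m_*)$ have lengths $|X|$ and $|\xi|$, so
$\beta\ge0$ by the Cauchy--Schwarz inequality. Since
$\dot m=-\sigma m+|y|_\Theta^2/m$, (\ref{M}) yields
\[
\dot L=-|z|_\Gamma^2-2\sigma\beta-
\Big[\frac{m_*}m|y|_\Theta^2-2\la y,y_*\ra_\Theta+\sigma mm_*\Big].
\]
We have $|y_*|_\Theta=\sqrt\sigma\,m_*$. So the bracket is at least
$(m_*/m)(|y|_\Theta-\sqrt\sigma\,m)^2\ge0$, and
\begin{equation}
\dot L\le-|z|_\Gamma^2-2\sigma\beta\le0.
\label{Ldot}
\end{equation}
The size of the drive and the operator $A$ have dropped out of this inequality.

\paragraph{2. Dissipation away from the stationary values.}
In terms of $z$, the equations are
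\[
\dot X=\la p,z\ra,\qquad
\dot z=-\Gamma z+XAz-\la p,z\ra d+X(X-\xi)Ad.
\]
Note that $\la u_0,Ad\ra=-\la p,d\ra=-\sigma$. Along a given solution, the
function $\phi=-\la u_0,z\ra/\sigma$ therefore satisfies
\begin{equation}
\phi=O(|z|),\qquad \dot\phi=X(X-\xi)+O(|z|).
\label{phi}
\end{equation}

\begin{lemma}
Given a solution and $\delta>0$, there are $T,c>0$ with the following property.
If $t_0>0$, $|X(t_0)|\ge\delta$ and $|X(t_0)-\xi|\ge\delta$, then $X$ has no
zero in $[t_0,t_0+T]$ and $\int_{t_0}^{t_0+T}|z|^2\dd t\ge c$.
\end{lemma}

\begin{proof}
Choose $T$ with $T\sup|\dot X|\le\delta/2$. On this interval $X(X-\xi)$ has a
fixed sign and modulus at least $\delta^2/4$. Multiply the second relation in
(\ref{phi}) by $\sin^2[\pi(t-t_0)/T]$ and integrate by parts. This gives
$\delta^2T/8\le{\rm const}\int|z|\dd t$, with a constant independent of $t_0$.
The Cauchy--Schwarz inequality completes the proof.
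\end{proof}

If $\int^\infty|z|^2\dd t<\infty$, the lemma and the continuity of $X$ show
that $X\to0$ or $X\to\xi$. If $X\to\xi$, then $y\to y_*$ by (\ref{id1}). If
$X\to0$, then $y\to0$, because
$(|y|^2)^{\textstyle\cdot}\le-2\sigma|y|^2+2|X||p||y|$. Thus
\begin{equation}
\int^\infty|z|^2\dd t<\infty\quad\Longrightarrow\quad
v\to0\ \text{ or }\ v\to v_*.
\label{impl}
\end{equation}

\paragraph{3. Convergence of all solutions.}
For $\Lambda\le1$, complete the square:
\[
\tfrac12(|v|^2)^{\textstyle\cdot}=-\sigma(1-\Lambda)X^2-|y-Xd_0|_\Gamma^2 .
\]
If $\Lambda<1$, then $X$ is square integrable with bounded derivative, so
$X\to0$ and $v\to0$. If $\Lambda=1$, apply (\ref{impl}) with $\xi=0$.

Now let $\Lambda>1$. There are two cases.

(a) \emph{$C>0$ at some time.} From then on $C>0$, so $X$ has a fixed sign.
Choose $\xi$ of that sign. Since $L\ge0$, (\ref{Ldot}) and (\ref{impl}) give
convergence.

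(b) \emph{$C\le0$ at all times.} By (\ref{id2}),
\[
|C(t)|\le|C(0)|e^{-2\sigma t},\qquad
\int_0^\infty e^{2\sigma t}|y|_\Theta^2\dd t\le\tfrac12|C(0)|.
\]
Hence $\sqrt{|C|}$ and $|y|_\Theta$ are integrable. We have $|y_*|\le|\xi|$ and
$|y|\le|X|+\sqrt{|C|}$. So, whenever $X\xi\ge0$,
\begin{equation}
X\xi-\la y,y_*\ra\ge-|\xi|\sqrt{|C|}.
\label{neg}
\end{equation}
At such times (\ref{M}) gives
\[
\dot M\le-|z|_\Gamma^2+j(t),\qquad
j=2|\xi|\big(\sigma\sqrt{|C|}+\sqrt\sigma\,|y|_\Theta\big).
\]
The function $j$ is integrable and is the same for both signs of $\xi$. If $X$
eventually has a fixed sign, choose $\xi$ of that sign. Since $M$ is bounded,
(\ref{impl}) applies.

Otherwise $X$ has arbitrarily late zeros. At these zeros $|v|^2=|C|\to0$, so
$M\to0$ along them for either sign of $\xi$. On a component $(t_1,t_2)$ of the
set $\{X\ne0\}$, choose $\xi$ with the sign of $X$. Then
\[
\int_{t_1}^{t_2}|z|_\Gamma^2\dd t\le M(t_1)-M(t_2)+\int_{t_1}^\infty j\dd t
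\longrightarrow0\qquad(t_1\to\infty).
\]
If $X$ did not tend to zero, then for some $\delta<|\xi|/2$ arbitrarily late
components would contain a time with $|X|=\delta$. This contradicts the lemma.
Hence $X\to0$ and $v\to0$.

\paragraph{4. The exponential rate.}
Suppose that $v\to v_*\ne0$. In case (b) we have $C(v_*)=0$, so
$m_*=|y_*|_\Theta=0$. In that case define $L$ and $\beta$ by (\ref{L2}) with
$m=0$. Then (\ref{Ldot}) holds without its last inequality, by (\ref{M}), and
$\beta\ge-O(e^{-\sigma t})$ at large times, by (\ref{neg}).

In both cases we add a cross term, as is usual for damped equations:
$\tilde L=L-\alpha(X-\xi)\phi/\xi$. By (\ref{phi}) and $\dot X=O(|z|)$, at
large times
\[
\big[(X-\xi)\phi/\xi\big]^{\textstyle\cdot}\ge
\tfrac12(X-\xi)^2-{\rm const}\,|z|^2 .
\]
The quantities $|z|^2+(X-\xi)^2$ and $|v-v_*|^2$ are equivalent. For small
$\alpha>0$ there is therefore $c>0$ such that
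\[
\tfrac14|v-v_*|^2+\beta\le\tilde L\le|v-v_*|^2+\beta,\qquad
\dot{\tilde L}\le-c\tilde L+O(e^{-\sigma t}).
\]
Gronwall's inequality gives exponential decay of $|v-v_*|$.

\paragraph{5. Solutions in the cone become ordered.}
Let $\Lambda>1$ and $C(0)>0$. It remains to exclude $v\to0$. Since
$K(0)>\sigma$, the equation $\la p,(\Gamma+\lambda)^{-1}p\ra=\lambda+\sigma$
has a root $\lambda>0$. Put $a=\lambda+\sigma$ and
$w=(\Gamma+\lambda)^{-1}p$. Then
\begin{equation}
p=(a+\Theta)w,\qquad a|w|^2+|w|_\Theta^2=a,
\label{w}
\end{equation}
so $|w|\le1$. The unstable coordinate $\ell=X+\la w,y\ra$ obeys
\begin{equation}
\dot\ell=\lambda\ell+X\la w,Ay\ra.
\label{ell}
\end{equation}
By (\ref{w}),
\[
2X\la p,y\ra-|y|_\Theta^2\le2aX\la w,y\ra+X^2|w|_\Theta^2\le a\ell^2,
\]
and consequently $(|v|^2)^{\textstyle\cdot}\le-2\sigma|v|^2+2a\ell^2$.

Suppose that $v\to0$, and let $S(t)=\sup_{t'\ge t}|v(t')|^2$. Integration of
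(\ref{ell}) from $t$ to infinity gives $|\ell(t)|\le\|A\|S(t)/\lambda$. The
preceding inequality then gives
\[
S(t+1)\le\big[e^{-2\sigma}+{\rm const}\,S(t)\big]S(t),
\]
so $S=O(e^{-3\sigma t/2})$. In the cone $|\ell|\ge|X|-|y|$. Therefore
\[
C\le2|X||\ell|=O(S^{3/2})=O(e^{-9\sigma t/4}).
\]
This contradicts $C\ge C(0)e^{-2\sigma t}$, and Theorem \ref{T4} is proved.
\qed

\medskip
The potential (\ref{L}) is convex. For this reason it survives when the order
parameter itself becomes a diffusing field, on a domain of any size. The use of
convexity for equal diffusivities follows Weinberger \cite{Wein}.

\begin{theorem}\label{T5}
Let $H$ be finite-dimensional, $\Gamma-\sigma$ positive definite and
$\Lambda>1$. Add $\mu\nabla^2X$ and $\mu\nabla^2y$, with $\mu>0$, to the
right-hand sides of (\ref{xy}), on a bounded connected smooth domain $\Omega$
with Neumann conditions. If the initial data are continuous and $X>|y|$ on
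$\overline\Omega$, then $v\to v_+$ uniformly.
\end{theorem}

\begin{proof}
Take $v_*=v_+$. The function $m$ is concave on the cone $X>|y|$. By (\ref{L2}),
the Hessian of $L$ is then at least the identity. As long as the solution stays
in the cone, the chain rule gives
\[
(\partial_t-\mu\nabla^2)m\ge-\sigma m,\qquad
(\partial_t-\mu\nabla^2)L\le-\sigma|z|^2-\mu|\nabla v|^2.
\]
By the maximum principle, the solution stays in the cone, is bounded and is
global. Integration gives
$\int_1^\infty\!\int_\Omega(|z|^2+|\nabla v|^2)\dd{\bf r}\dd t<\infty$.

By parabolic regularity the time translates of the solution are precompact.
Each limit is a uniform solution with $z=0$, so it equals $0$ or $v_+$ by
(\ref{phi}). The limit set is connected, and hence $v$ tends uniformly to one
of these two states. Now $|w|<1$ by (\ref{w}), so $\ell\ge(1-|w|)X>0$. If
$v\to0$, the integral of (\ref{ell}) over $\Omega$ would give
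$\frac{\rm d}{{\rm d}t}\int\ell\dd{\bf r}\ge\frac\lambda2\int\ell\dd{\bf r}>0$
at large times, which is impossible.
\end{proof}

Finally, (\ref{gen}) generalizes the Lorenz form of the equations in \cite{Ol}.
The extra nonlinear term that arises from the Lagrangian there, and is then
dropped, is not included. Nor do our results decide the behaviour of a given
medium whose control parameter is slower than its order parameter.

\end{document}
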